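\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Multiplication operators with bounded symbols]{Multiplication operators on the Bergman space with arbitrary bounded symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be any nonconstant bounded analytic function on the unit disk, or on any Riemann surface. We show that the von Neumann algebra of operators on the Bergman space commuting with $M_\phi$ and $M_\phi^*$ is generated by operators attached to the finite components of the Riemann surface of $\phi^{-1}\circ\phi$, and that its dimension is the number of these components. On the disk the algebra is abelian whenever it is finite dimensional, and this is the case for every symbol in the disk algebra. It can also be a factor of type $\mathrm I_\infty$, $\mathrm{III}_1$, or $\mathrm{III}_\lambda$ for any rational $\lambda\in(0,1)$. We also prove a conjecture of Guo, Huang, Li and Zhao on prime thin Blaschke products.
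\end{abstract}

\maketitle

\section{Introduction}

For a Riemann surface $\Omega$, the Bergman space $L^2_a(\Omega)$ consists of the holomorphic $1$-forms $\omega$ with $\|\omega\|^2=\frac i2\int_\Omega\omega\wedge\bar\omega<\infty$. If $\Omega$ is the unit disk $\D$ or any other plane domain, then $h\mapsto h\,dz$ identifies it with the usual space of square integrable analytic functions. A bounded analytic function $\phi$ on $\Omega$ defines the multiplication operator $M_\phi\omega=\phi\omega$. The reducing subspaces of $M_\phi$ are the ranges of the projections in the von Neumann algebra
$$\A_\phi=\{M_\phi,M_\phi^*\}',$$
which is also denoted by $\mathcal V^*(\phi)$ in the literature.

Douglas, Sun and Zheng \cite{DSZ} proved that, for a finite Blaschke product $\phi$, the dimension of $\A_\phi$ is the number of components of the Riemann surface $S_\phi$ of $\phi^{-1}\circ\phi$. They conjectured that this is also the number of minimal reducing subspaces. Douglas, Putinar and Wang \cite{DPW} confirmed the conjecture by showing that $\A_\phi$ is abelian.

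The description of $\A_\phi$ has since been extended to several classes of symbols. The method of Thomson \cite{Th} and Cowen \cite{Co} reduces symbols analytic on $\overline\D$ to finite Blaschke products. Guo and Huang treated covering maps, which give group von Neumann algebras \cite{GH1}, and thin Blaschke products \cite{GH2}; see also their book \cite{GH3}. In one and several variables, Tikaradze \cite{Ti} and Huang and Zheng \cite{HZ} treated symbols analytic across the boundary, under conditions on the domain, and \cite{HZ} also covers proper maps. In all these cases the hypothesis gives control of the analytic continuation of local inverses. A general bounded function gives no such control. Its critical values may be dense in its range, and a local inverse may run into the boundary.

Our main result (Theorem \ref{main}) needs no hypothesis on the symbol or on the surface. Call a component of $S_\phi$ \emph{finite} if each of its two projections to $\Omega$ has a constant finite number of sheets outside a closed polar set. We show that for every nonconstant bounded $\phi$, the algebra $\A_\phi$ is generated by the operators $\omega\mapsto\sum\rho^*\omega$, where $\rho$ runs over the local inverses in one finite component. \emph{The dimension of $\A_\phi$ equals the number $q(\phi)$ of finite components.} For a finite Blaschke product all components are finite, and we recover the theorem of \cite{DSZ}.

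On the unit disk we go further.
\begin{itemize}
\item If $q(\phi)$ is finite, then $M_\phi$ has exactly $q(\phi)$ minimal reducing subspaces (Theorem \ref{findim}). This applies to every nonconstant function in the disk algebra (Theorem \ref{diskalg}).
\item A thin Blaschke product $\phi$ is prime if and only if $M_\phi$ is irreducible, and if and only if $S_\phi$ has exactly two components (Theorem \ref{thin}). This is Conjecture 1.2 of Guo, Huang, Li and Zhao \cite{GHLZ}.
\item The algebra $\A_\phi$ can be a factor of type $\mathrm I_\infty$, of type $\mathrm{III}_1$, or of type $\mathrm{III}_\lambda$ for any rational $\lambda\in(0,1)$ (Theorem \ref{examples}). In all earlier examples known to us it is a finite von Neumann algebra.
\end{itemize}
We do not decide whether factors of type $\mathrm{II}_\infty$, $\mathrm{III}_0$, or $\mathrm{III}_\lambda$ with $\lambda$ irrational occur on the disk.

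The idea of writing an operator as a sum over local inverses comes from \cite{Th,Co}. That the coefficients are constant on the Bergman space was shown, for their classes of symbols, in \cite{DSZ,GH1,GH2}. Here we define the coefficients directly by test functions, so that no continuation is needed in advance. Green's function then shows that a component with a nonzero coefficient is finite. This step is a variant of Heins's theorem on the valence of maps of type Bl \cite{He}. The modular group in Section \ref{vN} has the same form as for the Hecke algebras of Bost and Connes \cite{BC}.

\section{Local inverses and test functions}

In this section we fix notation and construct the test functions. Until the end of Section \ref{vN}, $\phi$ is a nonconstant bounded analytic function on a Riemann surface $\Omega$. Let $E$ be the complement in $\Omega$ of the critical points of $\phi$, and put
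$$S_\phi=\{(z,w)\in E\times E:\phi(z)=\phi(w)\},\qquad F_\lambda=E\cap\phi^{-1}(\lambda).$$
Near each of its points, $S_\phi$ is the graph of a conformal map $\rho$ with $\phi\circ\rho=\phi$, called a local inverse. So $S_\phi$ is a complex manifold with countably many components, each closed in $E\times E$. The diagonal is a component. If $C$ is a component, so is $C^*=\{(w,z):(z,w)\in C\}$.

Deleting a discrete subset of $S_\phi$ does not change the set of components. Hence for finite and thin Blaschke products it makes no difference whether one also deletes the points over critical values, as is done in \cite{DSZ,GH2,GHLZ}.

A component $C$ is \emph{finite} if there are positive integers $m(C)$, $n(C)$ and a relatively closed polar set $P_C\subset E$ such that
$$\#\{w:(a,w)\in C\}=m(C),\qquad \#\{z:(z,a)\in C\}=n(C)$$
for all $a\in E\setminus P_C$. Polar sets have area zero. Closed polar sets are removable for locally square integrable analytic functions, and in particular for bounded ones \cite[Section VI]{Ca}. Thus $L^2_a(\Omega)=L^2_a(E)$.

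Writing a form as $f\,d\phi$, we identify the Bergman space with the space $H$ of analytic functions on $E$ that have finite norm for the inner product
$$\ip{f,g}=\int_{\mathbb C}\ip{f,g}_\lambda\,dA(\lambda),\qquad \ip{f,g}_\lambda=\sum_{z\in F_\lambda}f(z)\overline{g(z)}.$$
Here $dA$ is area measure, and we write $\|f\|_\lambda^2=\ip{f,f}_\lambda$. On $H$ the operator $M_\phi$ is still multiplication by $\phi$.

Let $w\in E$. Let $\eta$ be a meromorphic $1$-form on $E$ whose only pole is a simple pole at $w$ with residue $1$, and which is square integrable outside each neighborhood of $w$. We call
$$h=(\phi-\phi(w))\,\frac{\eta}{d\phi}$$
a \emph{test function at $w$}. It belongs to $H$, equals $1$ at $w$, and vanishes on the rest of $F_{\phi(w)}$. Two test functions at $w$ differ by an element of $(\phi-\phi(w))H$.

Since $E$ carries a nonconstant bounded analytic function, it has a Green's function $G(u,w)$, normalized to have the singularity $-\log|u-w|$. Fix a point $o\in E$.

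\begin{lem}\label{test}
{\rm(a)} Each point of $E$ has a neighborhood on which there is an analytic map $w\mapsto h_w\in H$, with $h_w$ a test function at $w$.

{\rm(b)} There are test functions $g_w$ at $w$, for $w\in E$, such that $g_{w_k}\to0$ weakly in $H$ whenever $G(w_k,o)\to0$.
\end{lem}

\begin{proof}
(a) Take a disk about the given point on which $\phi$ is injective. Take a smooth function $\chi$, compactly supported in this disk and equal to $1$ near the point. For $w$ close to the point, put
$$\beta_w=\frac{\bar\partial\chi\wedge d\phi}{\phi-\phi(w)}.$$
These smooth $2$-forms are supported in a fixed compact set and depend analytically on $w$ in the supremum norm.

Let $p_w$ be the Green potential solving $\bar\partial\partial p_w=\beta_w$. It depends linearly on $\beta_w$, and its Dirichlet integral is at most a constant times $\sup|\beta_w|^2$. So $w\mapsto\partial p_w$ is analytic with values in the square integrable forms. The form $\eta=\chi\,d\phi/(\phi-\phi(w))-\partial p_w$ has the required properties. It gives $h_w=\chi-(\phi-\phi(w))\,\partial p_w/d\phi$, which is analytic in $w$.

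(b) Take $\eta=-2\,\partial_uG(u,w)$, so that $\frac i2\eta\wedge\bar\eta=|\nabla G|^2\,dx\,dy$. We have
$$\int_{\{j<G(\cdot,w)<j+1\}}|\nabla G|^2\,dx\,dy\le2\pi\qquad(j=0,1,2,\dots).$$
Indeed, on a smoothly bounded subdomain the flux of its Green's function through each level curve is $2\pi$, which gives equality, and the inequality follows by exhaustion and Fatou's lemma. As $G(\cdot,w)$ is bounded outside each neighborhood of $w$, the form $\eta$ is square integrable there. Let $g_w$ be the corresponding test function.

The Lindel\"of principle gives $|\phi(u)-\phi(w)|\le2\|\phi\|_\infty e^{-G(u,w)}$, and hence
$$\|g_w\|^2\le8\pi\|\phi\|_\infty^2\sum_{j\ge0}e^{-2j}.$$
If $G(w_k,o)\to0$, then $w_k$ leaves every compact set. By symmetry of $G$ and Harnack's inequality, $G(\cdot,w_k)$ tends to zero locally uniformly, together with its derivatives. Thus the bounded sequence $g_{w_k}$ tends to zero pointwise, and so weakly.
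\end{proof}

\section{Representation of operators in $\A_\phi$}

In this section we attach to each $T\in\A_\phi$ a function on $S_\phi$ that serves as its matrix on almost every fiber. For $(z,w)\in S_\phi$, put
$$c_T(z,w)=(Th)(z),$$
where $h$ is a test function at $w$. The choice of $h$ does not matter, because $T$ leaves $(\phi-\phi(w))H$ invariant and the functions in this space vanish at $z$. By Lemma \ref{test}(a), $c_T$ is analytic on $S_\phi$.

\begin{lem}\label{fiber}
If $T\in\A_\phi$ and $f,g\in H$, then for almost every $\lambda$,
\begin{equation}\label{adj}
\ip{Tf,g}_\lambda=\ip{f,T^*g}_\lambda.
\end{equation}
\end{lem}

\begin{proof}
Both sides are integrable functions of $\lambda$ with bounded support. Since $T$ and $T^*$ commute with $M_\phi$,
$$\ip{\phi^jTf,\phi^kg}=\ip{\phi^jf,\phi^kT^*g}\qquad(j,k\ge0).$$
So the two sides have the same integral against every $\lambda^j\bar\lambda^k$, and the Stone--Weierstrass theorem applies.
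\end{proof}

\begin{thm}\label{rep}
Let $S,T\in\A_\phi$ and $f\in H$. The function $c_T$ is constant on each component of $S_\phi$, and $c_{T^*}(w,z)=\overline{c_T(z,w)}$. For almost every $\lambda$ and all $z,w\in F_\lambda$,
\begin{align}
(Tf)(z)&=\sum_{v\in F_\lambda}c_T(z,v)f(v),\label{act}\\
c_{ST}(z,w)&=\sum_{v\in F_\lambda}c_S(z,v)\,c_T(v,w).\label{conv}
\end{align}
\end{thm}

\begin{proof}
We want to apply \eqref{adj} to test functions that depend on $\lambda$, so the exceptional sets need care. By Lemma \ref{test}(a), $E$ is covered by countably many coordinate disks $\{|t|<1\}$ on each of which
$$h_w=\sum_{k\ge0}t(w)^ka_k,\qquad a_k\in H,\quad\sum_k\|a_k\|<\infty.$$
Let $X$ run over the countably many products of $I,S,T,S^*,T^*$. By Minkowski's inequality, $\sum_k\|Xa_k\|_\lambda$ is a square integrable function of $\lambda$.

Hence, for $\lambda$ outside one null set, all these sums and all $\|Xf\|_\lambda$ are finite, and \eqref{adj} holds for $S$ and for $T$ on every pair taken from the countably many functions $Xf$, $Xa_k$. For such $\lambda$, the series for $Xh_w$ converges both pointwise and in $\ell^2(F_\lambda)$. So \eqref{adj} holds on every pair taken from the functions $Xf$ and $Xh_w$, $w\in E$.

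Now let $z,w\in F_\lambda$. On $F_\lambda$, the functions $h_z$ and $h_w$ are the unit vectors at $z$ and $w$. The pair $(h_w,h_z)$ therefore gives
$$c_T(z,w)=\overline{c_{T^*}(w,z)}.$$
The points $(z,w)$ so obtained are dense in $S_\phi$, so this identity holds everywhere. Its left side is analytic and its right side is conjugate analytic. Thus $c_T$ is locally constant. Finally, the pair $(f,h_z)$ gives \eqref{act}, and \eqref{adj} for $S$ on the pair $(Th_w,h_z)$ gives \eqref{conv}.
\end{proof}

Write $c_T(C)$ for the value of $c_T$ on a component $C$, and $\tau(T)$ for its value on the diagonal. By \eqref{conv}, for almost every $\lambda$ and all $z\in F_\lambda$,
\begin{equation}\label{l2}
\tau(T^*T)=\sum_{v\in F_\lambda}|c_T(v,z)|^2,\qquad\tau(TT^*)=\sum_{v\in F_\lambda}|c_T(z,v)|^2.
\end{equation}
By \eqref{act}, $c_T$ determines $T$. Also $\tau(T)=(Th_w)(w)$ is continuous in the weak operator topology, and $\tau(I)=1$. Hence $\tau$ is a faithful normal state on $\A_\phi$.

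\section{Finite components of the Riemann surface $S_\phi$}

We now show that the components which can carry a nonzero coefficient are exactly the finite ones.

\begin{thm}\label{finite}
If $T\in\A_\phi$ and $c_T(C)\ne0$, then $C$ is finite.
\end{thm}

\begin{proof}
Let $N(z)=\#\{w:(z,w)\in C\}$. The projection of $C$ to $E$ is a local homeomorphism, so each set $\{N\ge k\}$ is open. By \eqref{l2}, $N\le\tau(TT^*)/|c_T(C)|^2$ almost everywhere, and hence everywhere. Let $m$ be the maximum of $N$ and let $U=\{N=m\}$. This set is open, and over a neighborhood of each of its points $C$ consists of the graphs of $m$ local inverses. We will show that $E\setminus U$ is polar.

First, for every compact set $K\subset E$,
\begin{equation}\label{green}
\inf\{G(w,o):(z,w)\in C,\ z\in K\}>0.
\end{equation}
Otherwise there are $(z_k,w_k)\in C$ with $z_k\in K$ and $G(w_k,o)\to0$. By Lemma \ref{test}(b), $Tg_{w_k}\to0$ weakly, and so uniformly on $K$. This contradicts $(Tg_{w_k})(z_k)=c_T(C)$.

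Next, exhaust $E$ by an increasing sequence of smoothly bounded, relatively compact domains $E_j$ containing $o$. Let $G_j$ be the Green's function of $E_j$ with pole $o$, extended by zero. The functions $G(\cdot,o)-G_j$ are nonnegative and superharmonic on $E$, and they decrease to zero locally uniformly. After passing to a subsequence,
$$s=\sum_{j\ge1}\bigl(G(\cdot,o)-G_j\bigr)$$
is a finite nonnegative superharmonic function. It satisfies $s\ge jG(\cdot,o)$ outside $E_j$. Define
$$u(z)=\sum_{w:\,(z,w)\in C}s(w)\quad(z\in U),\qquad u(z)=+\infty\quad(z\in E\setminus U).$$
Then $u$ is finite and superharmonic on $U$.

Suppose that $z_k\in U$, $z_k\to z\in E$, and $u(z_k)$ is bounded. By \eqref{green} and the lower bound for $s$, the $m$ points $w$ with $(z_k,w)\in C$ stay in a fixed $E_j$. Along a subsequence they converge. Their limits are distinct because $\phi$ is locally injective, and they give points of $C$ over $z$ because $C$ is closed. Hence $z\in U$.

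Thus $u$ tends to $+\infty$ at each boundary point of $U$ in $E$. It follows that $u$ is superharmonic on the connected surface $E$, and it is not identically infinite. So $E\setminus U=\{u=+\infty\}$ is polar. The same argument for $T^*$ and $C^*$ handles the other projection.
\end{proof}

For a finite component $C$ and $f\in H$, define
$$(\E_Cf)(z)=\sum_{w:\,(z,w)\in C}f(w)\qquad(z\in E\setminus P_C).$$
In terms of ordinary Bergman functions on a plane domain, this is the operator $h\mapsto\sum_\rho\rho'\cdot(h\circ\rho)$ of \cite{DSZ}, with $\rho$ running over the branches of $C$.

\begin{lem}\label{EC}
The operator $\E_C$ belongs to $\A_\phi$, its adjoint is $\E_{C^*}$, and $c_{\E_C}$ is the characteristic function of $C$.
\end{lem}

\begin{proof}
The function $\E_Cf$ is analytic on $E\setminus P_C$. The set $\phi(P_C)$ has area zero. For $\lambda$ outside it, $\E_C$ acts on $\ell^2(F_\lambda)$ by a matrix of zeros and ones, with $m(C)$ ones in each row and $n(C)$ ones in each column. The Schur test gives $\|\E_Cf\|_\lambda^2\le m(C)n(C)\|f\|_\lambda^2$. So $\E_Cf$ is square integrable and extends analytically across $P_C$, and $\E_C$ is bounded on $H$.

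The transposed matrix is that of $\E_{C^*}$, so $\E_C^*=\E_{C^*}$. Both operators commute with $M_\phi$. The last assertion follows by applying $\E_C$ to test functions.
\end{proof}

\section{The von Neumann algebra $\A_\phi$}\label{vN}

In this section we prove the main theorem. For a finite component $C$, put $\delta(C)=m(C)/n(C)$.

\begin{thm}\label{main}
Let $\phi$ be a nonconstant bounded analytic function on a Riemann surface. The operators $\E_C$, where $C$ runs over the finite components of $S_\phi$, are linearly independent, and their span is a weakly dense $*$-subalgebra of $\A_\phi$. Hence
$$\dim\A_\phi=q(\phi),$$
the number of finite components, whether this number is finite or infinite. In particular, $M_\phi$ is irreducible if and only if the diagonal is the only finite component.

The $\E_C$ form an orthogonal basis of $L^2(\A_\phi,\tau)$ consisting of eigenvectors of the modular operator of $\tau$, with eigenvalues $\delta(C)$.
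\end{thm}

\begin{proof}
By Theorem \ref{finite}, the identities \eqref{l2} become
\begin{equation}\label{parseval}
\tau(T^*T)=\sum_Cn(C)|c_T(C)|^2,\qquad\tau(TT^*)=\sum_Cm(C)|c_T(C)|^2,
\end{equation}
with sums over the finite components. The first identity and Lemma \ref{EC} show that the $\E_C$ form an orthogonal basis of $L^2(\A_\phi,\tau)$. In particular they are linearly independent.

By \eqref{conv}, the coefficients of a product $\E_C\E_{C'}$ are integers. By \eqref{parseval}, only finitely many of them are nonzero. So the span of the $\E_C$ is a $*$-algebra containing $I$. Let $\mathcal N$ be its weak closure.

The quadratic form of the modular operator $\Delta$ is the closure of $T\mapsto\tau(TT^*)$. By \eqref{parseval}, this is the diagonal form with $\Delta\E_C=\delta(C)\E_C$. So the modular group multiplies $\E_C$ by $\delta(C)^{it}$, and it leaves $\mathcal N$ invariant. By Takesaki's theorem \cite{Ta}, a von Neumann subalgebra invariant under the modular group of a faithful normal state is the range of a conditional expectation preserving that state. Let $Q$ be this expectation onto $\mathcal N$. For $T\in\A_\phi$, the element $T-Q(T)$ is orthogonal to every $\E_C$, and is therefore zero. Thus $\mathcal N=\A_\phi$.
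\end{proof}

For example, let $\phi(z)=z^2$. On the disk with a compact polar set removed, $\A_\phi$ has dimension two. On $\D\setminus[\frac12,1)$ the component $w=-z$ misses a segment, so $M_\phi$ is irreducible.

\section{Abelian von Neumann algebra $\A_\phi$}

From now on $\Omega=\D$. We first show that finite components are algebraic curves. We then combine this with the theorem of \cite{DPW} that $\A_B$ is abelian for every finite Blaschke product $B$.

\begin{lem}\label{alg}
Let $C$ be a finite component and $m=m(C)$. The closure $\overline C$ of $C$ in $\D^2$ is the zero set in $\D\times\mathbb C$ of a polynomial
$$p_C(z,w)=w^m-\sigma_1(z)w^{m-1}+\dots+(-1)^m\sigma_m(z)$$
with rational coefficients $\sigma_k$, and both projections $\overline C\to\D$ are proper. If $m>1$, the set $Z(C)$ of points $z\in\D$ over which $\overline C$ has fewer than $m$ points is finite and nonempty. If $m(C)=n(C)=1$, then $\overline C$ is the graph of an automorphism of $\D$.
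\end{lem}

\begin{proof}
For $z\in E\setminus P_C$, let $\sigma_k(z)$ be the elementary symmetric functions of the $m$ points $w$ with $(z,w)\in C$. They are bounded and analytic, so they extend to $\D$. The logarithm of the largest modulus of a root of $p_C(z,\cdot)$ is subharmonic, nonpositive, and somewhere negative. Hence all roots lie in $\D$. By continuity of the roots, the zero set of $p_C$ is $\overline C$ and the first projection is proper. The same argument for $C^*$ shows that the second projection is proper.

Consequently all roots tend to the unit circle as $|z|\to1$. So $\sigma_m$ is a finite Blaschke product, and $\sigma_k-\sigma_m\overline{\sigma_{m-k}}\to0$, where $\sigma_0=1$. Thus $\sigma_k$ lies in $H^2\cap\sigma_m\overline{H^2}=H^2\ominus z\sigma_mH^2$, a space of rational functions.

The discriminant of $p_C$ is therefore a nonzero rational function, and $Z(C)$ is its zero set in $\D$. If this set is empty, the monodromy theorem splits $\overline C$ into $m$ disjoint graphs over $\D$. Since $\overline C$ is connected, $m=1$. If $m(C)=n(C)=1$, then $\overline C$ is an analytic graph over each coordinate, which proves the last assertion.
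\end{proof}

\begin{lem}\label{factor}
Let $C_1,\dots,C_r$ be distinct finite components whose union defines an equivalence relation on almost every fiber $F_\lambda$, and let $N=\sum_im(C_i)$. Then $\phi=\psi\circ B$ for some $\psi\in H^\infty(\D)$ and some Blaschke product $B$ of order $N$, and $\E_{C_i}\in\A_B\subset\A_\phi$ for each $i$.
\end{lem}

\begin{proof}
Choose $a\in E$ outside all the sets $P_{C_i}$, and an automorphism $b$ of $\D$ with $b(a)=0$. Put
$$B(z)=\prod_{i=1}^r\ \prod_{p_{C_i}(z,w)=0}b(w),$$
with roots counted by multiplicity. By Lemma \ref{alg}, $B$ is a finite Blaschke product, and its zeros are the points $z$ with $(z,a)\in C_i$ for some $i$. They are simple, since near $(z,a)$ the set $S_\phi$ is the graph of a conformal map. The relation is symmetric, so the order of $B$ is $\sum_in(C_i)=N$.

For almost every $z$, the class of $z$ has $N$ points and $B(z)$ is the product of $b$ over this class. So $B$ is constant on the class, which must then be a whole fiber of $B$. By continuity, $B(z)=B(w)$ on each $C_i$, and $\phi$ is constant on the fibers of $B$.

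The first fact shows that $\E_{C_i}$ and its adjoint commute with $M_B$. The second gives $\phi=\psi\circ B$ with $\psi$ bounded and analytic. Then $M_\phi$ is a weak limit of polynomials in $M_B$, and so $\A_B\subset\A_\phi$.
\end{proof}

\begin{thm}\label{findim}
Let $\phi\in H^\infty(\D)$ be nonconstant, with $q(\phi)<\infty$. Then $\phi=\psi\circ B$ for a finite Blaschke product $B$ with $\A_\phi=\A_B$. Hence $\A_\phi$ is abelian, and $M_\phi$ has exactly $q(\phi)$ minimal reducing subspaces.
\end{thm}

\begin{proof}
The union of all finite components is reflexive and symmetric. On almost every fiber it is transitive, by \eqref{conv} for $\E_C\E_{C'}$ and Theorem \ref{finite}. Lemma \ref{factor} and Theorem \ref{main} give $\A_\phi=\A_B$. This algebra is abelian by \cite{DPW}, so it is isomorphic to $\mathbb C^{q(\phi)}$.
\end{proof}

\begin{thm}\label{diskalg}
If $\phi$ is nonconstant, analytic on $\D$ and continuous on $\overline\D$, then $q(\phi)<\infty$.
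\end{thm}

\begin{proof}
Suppose that $C_1,C_2,\dots$ are distinct finite components, and choose $z_0\in E$ outside all the $P_{C_k}$. Let $v$ be the Poisson integral of the boundary values of $|\phi-\phi(z_0)|^2$. It is continuous on $\overline\D$, and $v\ge|\phi-\phi(z_0)|^2$ by subharmonicity. Let $u_k(z)$ be the average of $v$ over the roots of $p_{C_k}(z,\cdot)$. This function is continuous, and it is harmonic off a finite set, so it is harmonic on $\D$. Since $\phi(w)=\phi(z)$ on $\overline{C_k}$,
$$u_k(z)\ge|\phi(z)-\phi(z_0)|^2.$$

The root sets of the polynomials $p_{C_k}(z_0,\cdot)$ are disjoint subsets of the discrete set $\phi^{-1}(\phi(z_0))$. So they tend to the unit circle. At each of their limit points $\phi=\phi(z_0)$, and hence $v=0$. Therefore $u_k(z_0)\to0$. By Harnack's inequality, $u_k\to0$ everywhere. Then $\phi$ is constant, a contradiction.
\end{proof}

An infinite Blaschke product $\phi$ with zeros $z_k$ is \emph{thin} if $(1-|z_k|^2)|\phi'(z_k)|\to1$. It is \emph{prime} if, whenever it is a composition of two inner functions, one of them is a M\"obius map. In the next theorem, the implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are proved in \cite{GHLZ}, where the converses are conjectured. Commutativity was proved in \cite{GH2} under an additional condition; see also \cite[Chapter 5]{GH3}.

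\begin{thm}\label{thin}
Let $\phi$ be a thin Blaschke product. Then $\A_\phi$ is abelian, and the following are equivalent:
\begin{enumerate}
\item $\phi$ is prime;
\item $M_\phi$ is irreducible;
\item $S_\phi$ has exactly two components.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Propositions 2.1 and 2.3]{GH2} and their proofs, $\phi$ is a branched covering of $\D$, its critical values form a discrete set, and only finitely many critical points lie over each of them. Let $\Pi$ be the monodromy group on a regular fiber $F$. It is transitive on the infinite set $F$, and the components of $S_\phi$ correspond to its orbits on $F\times F$. It is generated by loops about single critical values, so each of its elements moves only finitely many points.

A block of imprimitivity other than $F$ is moved off itself by some element of $\Pi$, and is therefore finite. Thus a $\Pi$-invariant equivalence relation with more than one class has finite classes. It then comes from finitely many finite components, and Lemma \ref{factor} applies to them.

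Any two finite components, together with their reflections, define a locally finite $\Pi$-invariant graph on $F$. Suppose that this graph is connected. Choose finitely many elements of $\Pi$ that send a fixed vertex to its neighbors. The group they generate is transitive, but it moves only finitely many points, which is absurd. So the graph is disconnected. Applying Lemma \ref{factor} to the relation of being joined by a path, we see that the two corresponding operators lie in one abelian algebra $\A_B$. By Theorem \ref{main}, $\A_\phi$ is abelian.

It remains to prove (1)$\Rightarrow$(3). If $\Pi$ is imprimitive, Lemma \ref{factor} gives $\phi=\psi\circ B$ with $B$ a finite Blaschke product of order at least two. The function $\psi$ is inner, and it is not a M\"obius map because $\phi$ has infinitely many zeros. So if $\phi$ is prime, $\Pi$ is primitive. By the Jordan--Wielandt theorem \cite[Theorem 3.3D]{DM}, an infinite primitive permutation group containing a nontrivial element of finite support contains the alternating group. Hence $\Pi$ is doubly transitive and has exactly two orbits on $F\times F$.
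\end{proof}

\section{Factors of type $\mathrm I_\infty$ and $\mathrm{III}$}

By Theorem \ref{findim}, on the disk $\A_\phi$ is never a factor of type $\mathrm I_n$ with $1<n<\infty$. In this section we construct infinite factors. Put
$$\Gamma_\phi=\{\gamma\in\operatorname{Aut}(\D):\phi\circ\gamma=\phi\}.$$

\begin{thm}\label{type}
Let $\phi\in H^\infty(\D)$ be nonconstant, and suppose that $\Gamma_\phi$ has no abelian subgroup of finite index. Then $\A_\phi$ is a factor. It is of type $\mathrm{II}_1$, $\mathrm{III}_\lambda$ or $\mathrm{III}_1$ according as the numbers $\delta(C)$ generate the trivial group, the group $\lambda^{\mathbb Z}$ with $0<\lambda<1$, or a dense subgroup of $(0,\infty)$.
\end{thm}

\begin{proof}
For $\gamma\in\Gamma_\phi$, the unitary $U_\gamma f=f\circ\gamma$ on $H$ is the operator attached to the graph of $\gamma$. It is fixed by the modular group, so it lies in the centralizer of $\tau$.

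Suppose that $T\in\A_\phi$ commutes with every $U_\gamma$. By \eqref{conv}, $c_T(\gamma z,\gamma w)=c_T(z,w)$. By \eqref{parseval}, a component $C$ with $c_T(C)\ne0$ is then invariant under the diagonal action of a subgroup $\Gamma_0$ of finite index in $\Gamma_\phi$.

If $m(C)>1$, then $\Gamma_0$ preserves the finite nonempty set $Z(C)$ of Lemma \ref{alg}. It fixes the hyperbolic circumcenter of this set, and so is abelian. The same holds if $n(C)>1$, using $C^*$. Both cases are thus excluded, and $\overline C$ is the graph of an automorphism commuting with $\Gamma_0$. The centralizer of a nontrivial element of $\operatorname{Aut}(\D)$ is abelian, so $C$ is the diagonal. Hence $T$ is a scalar.

It follows that both $\A_\phi$ and the centralizer of $\tau$ are factors. If all $\delta(C)=1$, then $\tau$ is a trace, and the infinite dimensional factor $\A_\phi$ is of type $\mathrm{II}_1$. Otherwise we use a theorem of Connes \cite[Section 3.2]{Cn}: if the centralizer of a faithful normal state is a factor, then the invariant $S(\A_\phi)$ is the spectrum of the modular operator of that state. By Theorem \ref{main}, this spectrum is the closure of the set of numbers $\delta(C)$. Since $S(\A_\phi)\cap(0,\infty)$ is a closed subgroup of $(0,\infty)$, the assertion follows.
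\end{proof}

We next construct symbols with prescribed ratios $\delta(C)$. The words used below are modeled on normal forms in Baumslag--Solitar groups.

Fix positive integers $m_i,n_i$ for $1\le i\le k$. Let $X$ be a bounded plane domain bounded by $k+1$ disjoint circles, and mark $2k$ points of $X$ with the orders $m_i$, $n_i$. Uniformizing this orbifold gives $X=\Gamma\backslash\mathbb H$, where $\mathbb H$ is the upper half-plane and $\Gamma$ is a Fuchsian group. The group $\Gamma$ is the free product of cyclic groups $\ip{s_i}$, $\ip{r_i}$, $\ip{a_i}$ of orders $m_i$, $n_i$, $\infty$.

Write elements of $\Gamma$ as reduced words whose letters are the $a_i^{\pm1}$ and the nontrivial powers of the $s_i$ and $r_i$. Call a word \emph{admissible} if no $a_i$ is immediately followed by a power of $s_i$, and no $a_i^{-1}$ is immediately followed by a power of $r_i$. Let $\Lambda$ be the subgroup generated by the elements
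\begin{equation}\label{gens}
xs_ix^{-1}\quad(x\text{ ends in }a_i),\qquad xr_ix^{-1}\quad(x\text{ ends in }a_i^{-1}),
\end{equation}
where $x$ is admissible and $1\le i\le k$.

\begin{lem}\label{group}
The group $\Lambda$ contains no nonempty admissible word. It is normalized by each $s_j$ and $r_j$, and
\begin{equation}\label{hnn}
a_j\ip{\Lambda,s_j}a_j^{-1}=\ip{\Lambda,r_j}.
\end{equation}
In particular, $\Lambda$ has index $m_j$ in $\ip{\Lambda,s_j}$ and index $n_j$ in $\ip{\Lambda,r_j}$.
\end{lem}

\begin{proof}
Let each generator act on the set of admissible words by right multiplication followed by reduction, with two exceptions: $s_i$ fixes the words ending in $a_i$, and $r_i$ fixes the words ending in $a_i^{-1}$. These maps are permutations, and those given by $s_i$ and $r_i$ have orders dividing $m_i$ and $n_i$. So they define a right action of $\Gamma$. An admissible word $x$ sends the empty word to $x$. Hence the elements \eqref{gens} fix the empty word, and the first assertion follows.

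Let $x$ be an admissible word ending in some $a_i^{\pm1}$. Left multiplication by a power of $s_j$ or $r_j$ preserves its admissibility and its last letter. So $s_j$ and $r_j$ normalize $\Lambda$.

Consequently $\ip{\Lambda,s_j}$ is generated by $s_j$ and by those elements \eqref{gens} for which $x$ does not begin with a power of $s_j$. Conjugation by $a_j$ sends $s_j$ to the element \eqref{gens} with $x=a_j$. It sends the element with $x=a_j^{-1}$ to $r_j$. For every other such $x$, the reduced form of $a_jx$ is admissible and has the same last letter as $x$. This proves one inclusion in \eqref{hnn}. Interchanging $a_j$ with $a_j^{-1}$ and $s_j$ with $r_j$ gives the other.
\end{proof}

\begin{thm}\label{examples}
There are functions $\phi\in H^\infty(\D)$ for which $\A_\phi$ is a factor of each of the following types: $\mathrm{III}_\lambda$ for any rational $\lambda\in(0,1)$, $\mathrm{III}_1$, and $\mathrm I_\infty$.
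\end{thm}

\begin{proof}
The group $\Lambda$ is generated by elements with fixed points in $\mathbb H$. By Armstrong's theorem \cite{Ar}, the quotient of a simply connected surface by a discontinuous group with such generators is simply connected. The natural map
$$\phi:\Lambda\backslash\mathbb H\to\Gamma\backslash\mathbb H=X$$
is bounded, analytic and nonconstant. So $\Lambda\backslash\mathbb H$ is conformally the disk, and we regard $\phi$ as an element of $H^\infty(\D)$.

Away from the marked points, $\phi$ is a covering map. Up to discrete sets, the components of $S_\phi$ are therefore the curves $C_\gamma=\{(\Lambda u,\Lambda\gamma u):u\in\mathbb H\}$, one for each double coset $\Lambda\gamma\Lambda$. Their numbers of sheets are
$$m(C_\gamma)=[\Lambda:\Lambda\cap\gamma^{-1}\Lambda\gamma],\qquad n(C_\gamma)=[\gamma^{-1}\Lambda\gamma:\Lambda\cap\gamma^{-1}\Lambda\gamma].$$
By Lemma \ref{group}, each generator of $\Gamma$ conjugates $\Lambda$ to a commensurable subgroup. So all components are finite. The ratio $\delta(C_\gamma)$ is the relative index of the commensurable groups $\Lambda$ and $\gamma^{-1}\Lambda\gamma$, and hence is multiplicative in $\gamma$. It equals $1$ for $s_j$ and $r_j$, and by \eqref{hnn} it equals $n_j/m_j$ for $a_j$. Thus the ratios $\delta(C)$ form the group generated by the numbers $m_j/n_j$.

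\emph{Type $\mathrm{III}$.} The group $\ip{s_1}*\ip{r_1}$ normalizes $\Lambda$ and meets it trivially, so it embeds in $\Gamma_\phi$. If $m_1,n_1\ge3$, it has no abelian subgroup of finite index, and Theorem \ref{type} applies. Taking $k=1$ and $m_1/n_1=\lambda$ with $m_1,n_1\ge 3$ gives type $\mathrm{III}_\lambda$. Taking $k=2$ with $(m_1,n_1)=(3,6)$ and $(m_2,n_2)=(3,9)$ gives type $\mathrm{III}_1$.

\emph{Type $\mathrm I_\infty$.} Take $k=1$, $m_1=1$ and $n_1=2$. By \eqref{hnn}, $a_1^{-1}\Lambda a_1$ has index two in $\Lambda$. So $a_1^{-1}$ induces a Blaschke product $B$ of order two with $\phi\circ B=\phi$, and $r_1$ induces the involution $\iota$ with $B\circ\iota=B$. Write $B^j$ for the iterates of $B$. Since $a_1$ and $r_1$ generate $\Gamma$, we have $\phi(z)=\phi(w)$ exactly when $(z,w)$ lies on one of the curves
$$Y_{j,l}=\{B^j(z)=B^l(w)\},\qquad j,l\ge0.$$
The map $B$ has no periodic point in $\D$. Otherwise the Schwarz lemma would make the iterates of some $B^j$ converge to that point, and $\phi$ would be constant.

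If $j=0$ or $l=0$, then $Y_{j,l}$ is a graph and so is irreducible. In general,
$$Y_{j+1,l+1}=Y_{j,l}\cup Y'_{j,l},\qquad Y'_{j,l}=\{B^j(z)=\iota(B^l(w))\}.$$
We claim that $Y'_{j,l}$ is irreducible. Let $c$ be the critical point of $B$, which is the only fixed point of $\iota$. The critical values of $B^j$ and of $\iota\circ B^l$ have the forms $B^\mu(c)$ and $\iota(B^\nu(c))$ with $\mu,\nu\ge1$. If two of these were equal, then $B^{\mu+1}(c)=B^{\nu+1}(c)$, and so $\mu=\nu$. Then $B^\mu(c)$ would be fixed by $\iota$, making $c$ periodic. Hence the two maps have disjoint sets of critical values. Their joint monodromy group is therefore the product of their two monodromy groups. This product is transitive on the product of the fibers, which proves the claim.

Now let $Rf=f\circ B$ on $H$. This is the operator attached to the graph of $B$, for which $m=1$ and $n=2$. So $V=R/\sqrt2$ is an isometry in $\A_\phi$. By \eqref{conv}, the coefficient function of $R^jR^{*l}$ is the characteristic function of $Y_{j,l}$. By the claim, each $\E_C$ is one of these operators or a difference of two of them. Theorem \ref{main} shows that $V$ generates $\A_\phi$.

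Finally, $\tau(V^jV^{*j})=2^{-j}\to0$. Since $\tau$ is faithful and normal, $V$ has no unitary part and is a multiple of the unilateral shift. The von Neumann algebra it generates is isomorphic to the algebra of all bounded operators on $\ell^2$.
\end{proof}

\end{document}
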